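\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\sap}{\sigma_{ap}}

\begin{document}

\title[On the M\"uller--Peperko theorem]
{On the M\"uller--Peperko theorem for the Bonsall cone spectral radius:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Peperko showed that the approximate point spectrum of a bounded,
positively homogeneous, finite suprema preserving map on a max-cone contains
every number between the supremum of the local spectral radii and the Bonsall
cone spectral radius. We derive this theorem, in its most general form, from
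one elementary order inequality for a weighted supremum of an orbit.

The same inequality gives their theorem on the lower spectral radius. With
sums in place of suprema it gives their results for additive maps on normal
wedges.
\end{abstract}

\maketitle

\noindent
{\it Math. Subj. Classification (2020)}: 47H07, 47J10, 47B65, 47A10.

\section{Introduction}

Maps that preserve suprema take the place of linear operators in max algebra,
and their eigenvalue problem occurs in optimal control and in the study of
differential-delay equations (see e.g. \cite{MN02}, \cite{MP17}, \cite{MP22}
and their bibliographies). The growth of the iterates of such a map $T$ on a
cone $C$ is measured by the Bonsall cone spectral radius $r(T)$. Mallet-Paret
and Nussbaum \cite{MN02} showed that $r(T)$ is an eigenvalue under conditions
of compactness type, and that it need not be one in general. M\"uller and
Peperko proved that it is always an approximate eigenvalue, first for infinite
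matrices \cite{MP14} and then on max-cones in normed vector lattices. Their
main theorem \cite[Theorem 3.6]{MP17} is the inclusion
\begin{equation}\label{incl}
[\,\sup\{r_x(T):x\in C\},\ r(T)\,]\subset\sap(T),
\end{equation}
where $r_x(T)$ is the local spectral radius at $x$. By
\cite[Theorem 3.7]{MP17}, the supremum may even be restricted to a bounded set
on which the norms of all the iterates can be computed.

The proof in \cite{MP17}, the only one we know of in this generality, splits
according to whether the vectors $x\vee Tx\vee\dots\vee T^nx$, $\|x\|\le1$,
are uniformly bounded. Each case has its own construction of approximate
eigenvectors. The argument uses two lemmas on differences of suprema and a
technical lemma on numerical sequences \cite[Lemmas 3.1, 3.2 and 3.5]{MP17}.
The later papers \cite{MP18} and \cite{MP22} quote the result, and its
companion for the lower spectral radius \cite[Theorem 3.5]{MP18} is again
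proved by a numerical selection argument and two constructions.

Here we need one construction and none of these lemmas. We take the supremum
$u$ of a piece of an orbit with weights $(1+\e)^{-|k-n|}$. Applying $T$ shifts
the weights, which changes each of them by at most $\e$ times its own size.
Apart from two end terms, $|Tu-u|$ is therefore dominated by $\e u$, and no
upper bound for $u$ is ever required.

The weights are not new. They occur in the proof of \cite[Lemma 3.5]{MP17},
where their centre is located by a maximization. The resulting error is
compared in \cite{MP17} with the unweighted supremum of the orbit, and this is
what makes two cases necessary. Sums with such weights, with the error compared
to the norm of the sum itself, were used by Kitover for linear weighted
composition and disjointness preserving operators (see \cite{K12}, \cite{K13},
and also \cite{KO25}). Our contribution is the observation that this
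comparison holds for suprema, with no linearity or disjointness, and that it
yields (\ref{incl}) at once.

Section 2 fixes the terminology. The whole proof of the main theorem consists
of Lemma \ref{key} and the proof of Theorem \ref{main}; the rest of Section 3
contains supplements. Section 4 treats additive maps. The only outside result
we use is Fekete's lemma, which underlies the definition of the spectral radii.

\section{Preliminaries}

We use the terminology of \cite{MP17}. Let $X$ be a real normed space. A set
$C\subset X$ is a \emph{cone} if it is stable under multiplication by
non-negative scalars; it need not be convex or closed. Suppose that $C$ is a
non-zero cone and that $T:C\to C$ is \emph{positively homogeneous}, that is,
$T(sx)=sTx$ for $s\ge0$ and $x\in C$. We call $T$ \emph{bounded} when
$\|T\|=\sup\{\|Tx\|:x\in C,\ \|x\|\le1\}$ is finite. The sequence $\|T^n\|$ is
then submultiplicative, and by Fekete's lemma the \emph{Bonsall cone spectral
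radius}
$$
r(T)=\lim_{n\to\infty}\|T^n\|^{1/n}=\inf_{n\in\NN}\|T^n\|^{1/n}
$$
is well defined. The \emph{local spectral radius} at $x\in C$ is
$r_x(T)=\limsup_n\|T^nx\|^{1/n}$. A number $t\ge0$ lies in the
\emph{approximate point spectrum} $\sap(T)$ if for each $\e>0$ some non-zero
$u\in C$ satisfies $\|Tu-tu\|\le\e\|u\|$.

A \emph{normed vector lattice} is a vector lattice $X$ with a norm for which
$|x|\le|y|$ implies $\|x\|\le\|y\|$. A cone $C\subset X_+$ is a
\emph{max-cone} if $x\vee y\in C$ for all $x,y\in C$, and $T$ \emph{preserves
finite suprema} if $T(x\vee y)=Tx\vee Ty$ for all $x,y\in C$.

Here $\vee$ is the lattice operation of $X$, as it is in the proofs of
\cite{MP17}. The definition has to be read in this way: least upper bounds
relative to the ordered set $C$ are not enough for (\ref{incl}).

\begin{example}
Let $C\subset\ell^\infty(\ZZ)$ consist of the vectors $s1_F$ with $s\ge0$ and
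$F$ finite. Two non-zero vectors $s1_F$ and $s'1_G$ have the least upper bound
$\max\{s,s'\}1_{F\cup G}$ relative to $C$, and the bilateral shift $T$
preserves these bounds. We have $r(T)=1$, but $\|Tx-x\|=\|x\|$ for every
$x\in C$.
\end{example}

A \emph{wedge} is a convex cone $C$ in a normed space. For a wedge, $x\le y$
means $y-x\in C$. The wedge is \emph{normal}, with constant $M\ge1$, if
$0\le x\le y$ implies $\|x\|\le M\|y\|$.

\section{Results on suprema preserving maps on max-cones}

Everything rests on the following estimate.

\begin{lemma}\label{key}
Let $C$ be a max-cone in a normed vector lattice, and let $T:C\to C$ be
positively homogeneous and preserve finite suprema. Given $x\in C$, $\e>0$ and
integers $0\le n\le N$, put
$$
q=1+\e,\qquad w_k=q^{-|k-n|},\qquad u=\bigvee_{k=0}^N w_kT^kx\in C.
$$
Then $\|u\|\ge\|T^nx\|$ and
\begin{equation}\label{est}
\|Tu-u\|\le\e\|u\|+q^{-n}\|x\|+q^{n-N}\|T^{N+1}x\|.
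\end{equation}
\end{lemma}

\begin{proof}
Since $w_n=1$, we have $u\ge T^nx\ge0$, which gives the first claim. Now
compare $u$ term by term with
$$
Tu=\bigvee_{k=1}^{N+1}w_{k-1}T^kx.
$$
The ratio $w_{k-1}/w_k$ is $q$ or $q^{-1}$, so
$$
|w_{k-1}T^kx-w_kT^kx|\le\e w_kT^kx\le\e u\qquad(1\le k\le N).
$$
The only unmatched terms are $w_0x$ in $u$ and $w_NT^{N+1}x$ in $Tu$. Hence,
with
$$
z=\e u+w_0x+w_NT^{N+1}x,
$$
every term of $Tu$ is at most $u+z$, and every term of $u$ is at most $Tu+z$.
Taking suprema gives $|Tu-u|\le z$, and taking norms gives (\ref{est}).
\end{proof}

We can now prove \cite[Theorems 3.6 and 3.7]{MP17}.

\begin{theorem}\label{main}
Let $C$ be a non-zero max-cone in a normed vector lattice, and let $T:C\to C$
be bounded, positively homogeneous and preserve finite suprema. If
$C'\subset C$ is bounded and $\|T^n\|=\sup\{\|T^nx\|:x\in C'\}$ for every
$n\in\NN$, then
\begin{equation}\label{incl2}
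[\,\sup\{r_x(T):x\in C'\},\ r(T)\,]\subset\sap(T).
\end{equation}
In particular, {\rm(\ref{incl})} holds and $r(T)\in\sap(T)$.
\end{theorem}

\begin{proof}
Let $t$ belong to the interval, and suppose first that $t>0$. Dividing $T$ by
$t$, we may assume that $t=1$. Fix $\e>0$, put $q=1+\e$, and choose in turn:
\begin{itemize}
\item $n\in\NN$ with $q^{-n}\|x\|\le\e$ for all $x\in C'$, using that $C'$ is
bounded;
\item $x\in C'$ with $\|T^nx\|\ge1/2$, using that $\|T^n\|\ge r(T)^n\ge1$;
\item $N\ge n$ with $q^{n-N}\|T^{N+1}x\|\le\e$, using that $r_x(T)\le1<q$.
\end{itemize}
The vector $u$ of Lemma \ref{key} satisfies $\|u\|\ge1/2$ and
$$
\|Tu-u\|\le\e\|u\|+2\e\le5\e\|u\|.
$$
As $\e$ was arbitrary, $1\in\sap(T)$.

Let $t=0$. If $0\notin\sap(T)$, there is $c>0$ with $\|Ty\|\ge c\|y\|$ for all
$y\in C$. Then $\|T\|>0$, so $C'$ contains a vector $x\ne0$, and
$r_x(T)\ge c>t$. This contradicts the choice of $t$.

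For the last assertion take $C'=\{x\in C:\|x\|\le1\}$ and note that
$r_x(T)\le r(T)$ for all $x\in C$.
\end{proof}

For Lipschitz maps there are no approximate eigenvalues beyond $r(T)$. This is
\cite[Corollary 3.8]{MP17}, and we include the argument of
\cite[Lemma 3.3]{MP17} for it.

\begin{corollary}\label{lip}
If the map $T$ in Theorem \ref{main} is Lipschitz, then $r(T)=\max\sap(T)$.
\end{corollary}

\begin{proof}
Let $L$ be a Lipschitz constant and let $0<t\in\sap(T)$. For a unit vector
$x\in C$ and $j\in\NN$, the identity
$T^jx-t^jx=\sum_{i=0}^{j-1}t^{j-1-i}\bigl(T^i(Tx)-T^i(tx)\bigr)$ gives
$$
t^j\le\|T^j\|+\|Tx-tx\|\sum_{i=0}^{j-1}t^{j-1-i}L^i.
$$
Taking the infimum over $x$ yields $t^j\le\|T^j\|$. Thus $t\le r(T)$, while
$r(T)\in\sap(T)$ by Theorem \ref{main}.
\end{proof}

Other choices of $n$, $x$ and $N$ in Lemma \ref{key} give two further results.
Following \cite{MP18}, put $m(T)=\inf\{\|Tx\|:x\in C,\ \|x\|=1\}$. The sequence
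$m(T^n)$ is supermultiplicative, and for bounded $T$ it vanishes identically
if $m(T)=0$. So Fekete's lemma defines the \emph{lower spectral radius}
$$
d(T)=\lim_{n\to\infty}m(T^n)^{1/n}=\sup_{n\in\NN}m(T^n)^{1/n}.
$$
Part (i) below contains \cite[Corollary 3.9]{MP17}, and part (ii) is the main
assertion of \cite[Theorem 3.5]{MP18}.

\begin{corollary}\label{more}
Let $C$ and $T$ be as in Theorem \ref{main}. Then
\begin{enumerate}
\item[(i)] $[\,\liminf_n\|T^nx\|^{1/n},\ r_x(T)\,]\subset\sap(T)$ for every
non-zero $x\in C$;
\item[(ii)] $d(T)\in\sap(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $t$ be a point of the interval in (i), or let $t=d(T)$. In both cases
$t\ge m(T)$. So if $t=0$, then $m(T)=0$, which means $0\in\sap(T)$. Otherwise
we may assume that $t=1$. Let $\e>0$ and $q=1+\e$. It suffices to arrange that
$x\ne0$, $n\le N$ and
\begin{equation}\label{ends}
q^{-n}\|x\|\le\e\|T^nx\|,\qquad q^{n-N}\|T^{N+1}x\|\le\e\|T^nx\|,
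\end{equation}
for then Lemma \ref{key} gives $u\ne0$ with $\|Tu-u\|\le3\e\|u\|$.

(i) Since $r_x(T)>q^{-1}$, the first inequality holds for some $n$, and then
$T^nx\ne0$. Since $\liminf_k\|T^kx\|^{1/k}<q$, the second holds for some
$N\ge n$.

(ii) Since $d(T)>q^{-1}$, there is $n$ with $q^{-n}\le\e\,m(T^n)$. Take
$N\ge n$ with $2q^{n-N}\le\e\,m(T^n)$. Since $m(T^{N+1})\le1$, some unit vector
$x\in C$ has $\|T^{N+1}x\|\le2$. Now (\ref{ends}) follows from
$m(T^n)\le\|T^nx\|$.
\end{proof}

\section{Results on additive maps on normal wedges}

For an additive map we replace the supremum in Lemma \ref{key} by a sum.

\begin{lemma}\label{key2}
Let $C$ be a normal wedge with constant $M$ in a normed space, and let
$T:C\to C$ be positively homogeneous and additive. With $x$, $\e$, $n$, $N$,
$q$ and $w_k$ as in Lemma \ref{key}, put $u=\sum_{k=0}^Nw_kT^kx\in C$. Then
$M\|u\|\ge\|T^nx\|$ and
$$
\|Tu-u\|\le2M\e\|u\|+q^{-n}\|x\|+q^{n-N}\|T^{N+1}x\|.
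$$
\end{lemma}

\begin{proof}
The first claim follows from $0\le T^nx\le u$. Next,
$$
Tu-u=\e\sum_{k=n+1}^Nw_kT^kx-\frac{\e}{q}\sum_{k=1}^nw_kT^kx
-w_0x+w_NT^{N+1}x.
$$
Each of the two sums lies between $0$ and $u$, so its norm is at most $M\|u\|$.
\end{proof}

The next theorem contains \cite[Theorems 4.1 and 4.2]{MP17}, where $T$ is
assumed to be Lipschitz throughout.

\begin{theorem}\label{main2}
Let $C$ be a non-zero normal wedge in a normed space, and let $T:C\to C$ be
bounded, positively homogeneous and additive. If $C'\subset C$ is bounded and
$\|T^n\|=\sup\{\|T^nx\|:x\in C'\}$ for every $n\in\NN$, then
{\rm(\ref{incl2})} holds. In particular, {\rm(\ref{incl})} holds and
$r(T)\in\sap(T)$. If $T$ is Lipschitz, then $r(T)=\max\sap(T)$.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{main} the order enters only through Lemma
\ref{key}. With the same choice of $n$, $x$ and $N$, Lemma \ref{key2} gives
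$u\in C$ with $\|u\|\ge1/(2M)$ and
$$
\|Tu-u\|\le2M\e\|u\|+2\e\le6M\e\|u\|.
$$
The rest of that proof is unchanged. The bound $t\le r(T)$ in the proof of
Corollary \ref{lip} uses only homogeneity and the Lipschitz condition, so it
applies here as well.
\end{proof}

\begin{remark}
Corollary \ref{more} also holds for bounded, positively homogeneous, additive
maps on a non-zero normal wedge, because (\ref{ends}) and Lemma \ref{key2} give
$u\ne0$ with $\|Tu-u\|\le4M\e\|u\|$. Compare \cite[Corollary 4.4]{MP17} and
\cite[Theorem 3.6]{MP18}.
\end{remark}

\end{document}
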